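\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\SA}{\mathscr A}
\newcommand{\SI}{\mathscr I}
\newcommand{\CB}{\mathcal B}
\newcommand{\CK}{\mathcal K}
\newcommand{\CR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\OL}{O(L^{-\infty})}

\title{Quantization of the Hall conductance of invertible lattice systems in all even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapustin and Sopenko proved that the Hall conductance of a two-dimensional lattice system in an invertible phase is an integer, and an even integer for bosons. We prove this in every even dimension $d=2n$, where the Hall conductance is the charge bound to the intersection of $n$ flux quanta. For fermions every integer occurs. We assume neither translation invariance, nor weak interactions, nor a gap in finite volume or in a magnetic field. The proof moves the state to a punctured torus and inserts the fluxes there. For translation-invariant systems it also quantizes the lower-order Hall coefficients, such as the Hall conductivity of a three-dimensional crystal.
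\end{abstract}

\section{Introduction}

The quantization of the Hall conductance of interacting systems was proved on a large torus by Hastings and Michalakis \cite{HM}, see also \cite{BBDF}. Kapustin and Sopenko \cite{KS20} treated gapped systems on the infinite plane. They showed that the Hall conductance $\sigma$, in units of $e^2/h$, can be computed locally and is constant on gapped phases. They also showed that it is an integer in an invertible phase, and an even integer if the system is bosonic, as argued by Senthil and Levin \cite{SL}. Later work derived integrality from the locality of flux insertion \cite{BST,Drouot}, and rationality from the finiteness of the number of anyon types \cite{BCFO,Drouot}.

These results concern the linear response. The Hall effect has a nonlinear counterpart in every even dimension $d=2n$ \cite{ZH,QHZ}: magnetic fields in $n$ orthogonal planes bind a charge proportional to the product of their fluxes. The coefficient $\sigma$ is the Hall conductance in dimension $d$. For $n=1$ this is St\v{r}eda's formula \cite{Streda}. For free fermions $\sigma$ is the $n$-th Chern number, and its integrality follows from an index theorem \cite{PLB,PSB}.

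Much less is known with interactions. Real-valued invariants of Chern--Simons type have been constructed in all even dimensions \cite{KS22,AKY}. Related invariants of invertible families, the higher Berry class in $d=1$ and the higher Thouless pump in $d=2$, are known to be quantized \cite{AKS}. We are not aware of a published proof that the nonlinear Hall conductance of interacting invertible systems is quantized.

The two-dimensional argument does not carry over. For $d>2$ a flux quantum is an extended object, and no gauge field on $\RR^d$ with compactly supported curvature has $\int F^n\neq0$. A torus would support such a field, but an infinite system without translation symmetry has no given version on a torus. Nor is its gap known to survive a magnetic field. We show that invertibility suffices to get around these difficulties.

\begin{theorem}\label{thm:main}
Consider a gapped lattice system, bosonic or fermionic, in any even dimension $d\geq2$, with exponentially decaying interactions and an on-site $U(1)$ symmetry. Its Hall conductance $\sigma$ is the expectation value of an almost local observable and depends only on the $U(1)$-symmetric phase of the ground state. If the ground state is invertible, then $\sigma\in\ZZ$. If it is invertible and bosonic, then $\sigma\in2\ZZ$. In every even dimension, every integer is attained by an invertible fermionic system.
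\end{theorem}

The case $d=2$ is Theorem 1 of \cite{KS20}. For crystals the method gives more, also in odd dimensions. Let $\varrho$ be the charge per unit cell, computed in perturbation theory in a uniform magnetic field $B_{ij}$.

\begin{theorem}\label{thm:crystal}
Consider a translation-invariant system as above, in any dimension $d$, with a translation-invariant invertible ground state. For $1\leq n\leq d/2$ the number
\[
\sigma_n=(2\pi)^n\frac{\partial^n\varrho}{\partial B_{12}\,\partial B_{34}\cdots\partial B_{2n-1,2n}}\Big|_{B=0}
\]
is an integer. It is even if the system is bosonic.
\end{theorem}

For $d=3$ and $n=1$ this quantizes the Hall conductivity per lattice plane, as found for free electrons by Halperin \cite{Halperin}.

We use Kirby's torus trick \cite{Kirby}, which Hastings introduced into the study of quantum phases \cite{HastingsTorus}. Hastings pulls back a Hamiltonian and repairs the puncture. Here we pull back only local approximations to the ground state in a weak field, and leave the puncture open. Invertibility lets us glue these approximations into an essentially unique vector. The charges of two such vectors differ by an integer, and a winding number argument identifies this integer modulo two with their relative fermion parity.

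Section 2 fixes the setting. Section 3 defines $\sigma$, proves its locality and invariance, and compares it with the Kubo formula and with Chern numbers. Section 4 proves quantization. Section 5 states what remains open. Two estimates are deferred to Appendix A.

\section{Preliminaries}

\subsection{Basic definitions}

We use the setting of \cite{KS20}. After grouping sites, the lattice is $\ZZ^d$. Each site carries a finite-dimensional Hilbert space; we need no bound on the dimensions. For fermions these spaces and all tensor products are $\ZZ_2$-graded, states are even, and automorphisms and channels commute with parity. For bosons every observable is even. We write $\SA_X$ for the algebra of a set $X$, $X^r$ for the $r$-neighborhood of $X$, and $B_r(x)=\{x\}^r$.

An observable $a$ is \emph{almost local} if all the norms
\[
\|a\|_{x,N}=\|a\|+\sup_{r\geq0}\,(1+r)^N\dist(a,\SA_{B_r(x)})
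\]
are finite. A \emph{0-chain} is a family $S=(S_x)$ of even self-adjoint observables with $\sup_x\|S_x\|_{x,N}<\infty$ for every $N$. We call the family a \emph{tempered chain} if instead $\|S_x\|_{x,N}=O((1+|x|)^m)$ with $m$ independent of $N$. In both cases
\[
\ad_S(a)=i\sum_x[S_x,a]
\]
is a derivation of the almost local algebra. The commutator $[\ad_S,\ad_T]$ is generated by the chain $(\ad_ST_x)_x$.

A time-dependent 0-chain generates automorphisms through $\dot\alpha_t=\alpha_t\circ\ad_{S(t)}$, $\alpha_0=\mathrm{id}$, $t\in[0,1]$. These are called \emph{locally generated}, and they form a group. By the Lieb--Robinson bound, for each $N$ there are $C$ and $N'$ with
\begin{equation}\label{eq:LR}
\|\alpha_t(a)\|_{x,N}\leq C\|a\|_{x,N'}\quad\text{for all }x,
\end{equation}
depending only on the bounds on $S$ \cite{KS20,KS22,NSY}.

\subsection{Gapped systems with a $U(1)$ symmetry}

The charges $Q_x$ are uniformly bounded, even, on-site observables with integer spectrum. For a real function $\theta$ on the sites, $\rho_\theta$ is conjugation by $\exp(i\sum_x\theta(x)Q_x)$. An observable is \emph{neutral} if it is fixed by $\rho_\theta$ for constant $\theta$, and a chain is neutral if its terms are.

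The Hamiltonian $H$ is a neutral 0-chain with exponentially localized terms. We are given a pure ground state $\psi$ such that zero is a simple isolated eigenvalue of the GNS Hamiltonian. Such a state is $U(1)$-invariant \cite[Section 2.3]{KS20}.

An observable $a$ \emph{does not excite} $\psi$ if $\psi([a,b])=0$ for all $b$. The gap enters only through the quasi-adiabatic map $\SI(a)=\int W(t)\tau_t(a)\,dt$, where $\tau_t$ is the time evolution and $W$ is a rapidly decaying real filter function. We recall its properties from \cite[Section 2.2]{KS20} and \cite[Appendix F]{KS22}. It obeys a bound of the form \eqref{eq:LR}. It commutes with $\ad_H$ and with the symmetry, and it maps observables that do not excite $\psi$ to such observables. Finally, for every almost local $a$,
\begin{equation}\label{eq:tilde}
\tilde a:=a-\SI(\ad_Ha)\quad\text{does not excite }\psi .
\end{equation}

\subsection{Invertible phases}

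Two ground states are in the same \emph{$U(1)$-symmetric phase} if they are related by an automorphism generated by a neutral 0-chain. The state $\psi$ is \emph{invertible} if there is a state $\psi'$ of a second system such that
\begin{equation}\label{eq:inv}
\psi\otimes\psi'=\phi\circ\alpha,
\end{equation}
with $\phi$ a pure product state and $\alpha$ locally generated. The definitions by gapped paths used in \cite{KS20} imply these, by automorphic equivalence \cite{BMNS,MO}. We require no symmetry of $\psi'$ or $\alpha$, not even in Theorem \ref{thm:crystal}.

\section{Hall conductance in even dimensions}

\subsection{Coupling to a gauge field}

The response to a gauge field is defined order by order, so no stability of the gap is needed. Expansions of this kind are standard in many-body response theory \cite{BDF,Teufel}.

Let $A$ be a smooth real 1-form on $\RR^d$ such that $A$ and $F=dA$ grow at most polynomially. For any form put
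\[
|A|_{x,M}=\sup_y\,(|A(y)|+|dA(y)|)(1+|y-x|)^{-M}.
\]
A \emph{local series} is a formal sum $S[A]=\sum_kS^{(k)}[A,\dots,A]$ of symmetric multilinear maps into neutral tempered chains, such that for all $k,N,M$
\begin{equation}\label{eq:local}
\|S_x^{(k)}[A_1,\dots,A_k]\|_{x,N}\leq C_{k,N,M}\prod_j|A_j|_{x,M}.
\end{equation}
This class is preserved by $\SI$ and by automorphisms generated by neutral 0-chains. It is also closed under commutators, since $|A|_{y,M}\leq(1+|x-y|)^M|A|_{x,M}$ while commutators of terms at $x$ and $y$ decay rapidly.

Let $A(x,y)$ be the integral of $A$ over the segment from $x$ to $y$. The minimal coupling of a neutral chain $E$ is
\[
E_x^A=\rho_{A(x,\cdot)}(E_x).
\]
For a 0-chain $E$ its expansion is a local series, and $E_x^{A+d\theta}=\rho_\theta(E_x^A)$.

A \emph{gauging} of $\psi$ is a formal state $\psi^A=\psi\circ\exp(\ad_{S[A]})$, where $S$ is a local series without constant term, such that
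\begin{equation}\label{eq:cov}
\psi^{A+d\theta}\circ\rho_\theta=\psi^A
\end{equation}
to all orders in $A$ and $\theta$.

We shall use the following observation twice. If $D$ is a formal series of chains in a parameter $t$, without constant term, then $\frac d{dt}e^{\ad_D}=e^{\ad_D}\circ\ad_E$ with $E=\int_0^1e^{-s\ad_D}(\dot D)\,ds$. So the first nonzero coefficient of $\psi\circ e^{\ad_D}-\psi$ has the form $\psi\circ\ad_T$ for a chain $T$. By the Baker--Campbell--Hausdorff formula the same is true of a difference $\psi\circ e^{\ad_{S'}}-\psi\circ e^{\ad_S}$. If $S$ and $S'$ are local series, $T$ obeys \eqref{eq:local}.

\begin{lemma}\label{lem:exist}
There is a gauging with $\psi^A\circ\ad_{H^A}=0$.
\end{lemma}

\begin{proof}
Put $H'_x=e^{\ad_S}(H^A_x)$. We need $\psi\circ\ad_{H'}=0$. The term of order $k\geq1$ in $H'_x$ is $\ad_{S^{(k)}}H_x+V_x^{(k)}$, where $V^{(k)}$ involves only lower orders of $S$. Define $S_x^{(k)}=\SI(V_x^{(k)})$. The chains $(\ad_{S^{(k)}}H_x)_x$ and $(-\ad_HS_x^{(k)})_x$ generate the same derivation. Hence the term of order $k$ in $\ad_{H'}$ is generated by the observables $\tilde V_x^{(k)}$, which do not excite $\psi$. By induction $S$ is a local series.

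To prove \eqref{eq:cov}, scale $A$ and $\theta$ by $t$. Both sides are stationary for $H^{tA}$. The first nonzero coefficient of their difference has the form $\psi\circ\ad_T$, and it satisfies $\psi\circ\ad_T\circ\ad_H=0$. Every almost local $a$ equals $\tilde a+\ad_H\SI(a)$, and $\psi(\ad_T\tilde a)=0$. So $\psi\circ\ad_T=0$, and the two sides agree.
\end{proof}

\subsection{Hall conductance}\label{sec:hall}

For a gauging, expand the charge at a site in symmetric multilinear forms:
\[
\psi^A(Q_x)=\sum_{k\geq0}\frac1{k!}\,q_x[\underbrace{A,\dots,A}_k].
\]
By \eqref{eq:cov}, $q_x$ vanishes if one of its arguments is exact. We therefore write it as a function of the curvatures.

\begin{lemma}\label{lem:q}
\begin{enumerate}
\item[(a)] $|q_x[F_1,\dots,F_k]|\leq C_{k,M}\prod_j|F_j|_{x,M}$ for every $M$.
\item[(b)] $\sum_xq_x[da,F_2,\dots,F_k]=0$ if the 1-form $a$ has compact support.
\end{enumerate}
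\end{lemma}

\begin{proof}
Let $A^{(x)}$ be the potential of $F$ in the radial gauge centered at $x$. It satisfies $|A^{(x)}|_{x,M+1}\leq C|F|_{x,M}$, so (a) follows from \eqref{eq:local}.

In (b), $q_x$ is a finite combination of terms $\psi(\ad_{T_1}\cdots\ad_{T_m}Q_x)$ with neutral tempered chains $T_i$. The chain containing $a$ decays rapidly at infinity. So the sum over $x$ and over the sites of all the $T_i$ converges absolutely. Summing over $x$ first gives zero, because $T_m$ is neutral.
\end{proof}

Let $d=2n$. Choose smooth compactly supported functions $f_j$ on $\RR^2$ with integral one. The form
\begin{equation}\label{eq:flux}
F_j=2\pi f_j(x_{2j-1},x_{2j})\,dx_{2j-1}\wedge dx_{2j}
\end{equation}
describes one flux quantum through the $j$-th coordinate plane. The \emph{Hall conductance} is
\begin{equation}\label{eq:sigma}
\sigma=\sum_xq_x[F_1,\dots,F_n].
\end{equation}

The distance from $x$ to the support of at least one $F_j$ grows linearly in $|x|$, so the terms decay rapidly. The same holds for the observables whose expectation values they are, when these are computed in the radial gauges. Thus $\sigma$ is the expectation value of one almost local observable.

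The result does not depend on the $f_j$. A change of $f_1$ adds $da$ to $F_1$, where $a$ is a compactly supported form on the first plane. Split $a$ by a partition of unity of unit scale on $\RR^d$. The resulting double sum converges absolutely by Lemma \ref{lem:q}(a), and it vanishes by (b).

\begin{lemma}\label{lem:inv}
The number $\sigma$ does not depend on the gauging. It is the same for any two ground states in the same $U(1)$-symmetric phase.
\end{lemma}

\begin{proof}
Let $E$ be either a time-dependent neutral 0-chain, or a local series without constant term that depends on $A$ only through $F$. Let $\alpha^A_t$ be generated by its minimal coupling $E^A$. By the Magnus expansion in the interaction picture, $\alpha^A_1=\exp(\ad_{S'[A]})\circ\alpha_1^0$ for a local series $S'$. It follows that $\psi^A\circ\alpha_1^A$ is a gauging of $\psi\circ\alpha^0_1$.

The charge at $x$ changes by $\sum_yj_{xy}$, where
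\[
j_{xy}=\int_0^1\psi^A\circ\alpha^A_t\big(i[E^A_y,Q_x]-i[E^A_x,Q_y]\big)\,dt .
\]
This current is antisymmetric and gauge invariant. In the radial gauge one sees that its coefficient at $F_1,\dots,F_n$ decays rapidly in both $|x|$ and $|x-y|$. Its sum over $x$ and $y$ therefore vanishes, and $\sigma$ is unchanged. So the second assertion follows from the first.

For the first assertion, suppose two gaugings agree below order $k$. Their difference at order $k$ is $\psi\circ\ad_{D[A]}$, with $D$ local and homogeneous of degree $k$. By \eqref{eq:cov}, this functional does not change when $d\theta$ is added to $A$.

We have $\ad_{\tilde H}=\ad_H$, because $\SI(i[H_x,H_y])$ is antisymmetric. Apply \eqref{eq:tilde} to each $D_y$ and rearrange the double sum of the terms $\SI(i[\tilde H_x,D_y])$. This gives
\[
\psi\circ\ad_{D[A]}=\psi\circ\ad_{D'},\qquad D'_x=-\SI(\ad_{D[A]}\tilde H_x).
\]
Define $E_x$ by the same formula with $A$ replaced by $A^{(x)}$. Then $E$ is local and depends only on $F$. The derivation $\delta=\ad_{D[A]}-\ad_{D[A^{(x)}]}$ satisfies $\psi\circ\delta=0$, so by the Leibniz rule $\delta\tilde H_x$ does not excite $\psi$. Hence $\psi\circ\ad_E=\psi\circ\ad_{D[A]}$.

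Composing one of the gaugings with $\exp(\ad_{E^A})$ makes the two agree through order $k$, and does not change $\sigma$. After $n$ such steps they give the same sum \eqref{eq:sigma}.
\end{proof}

From now on we use the gauging of Lemma \ref{lem:exist}.

\subsection{Special cases}\label{sec:special}

\paragraph{Two dimensions.}
As in \cite{KS20}, put $K_{xy}=\SI(i[H_y,Q_x]-i[H_x,Q_y])$, and let $K_{XY}$ be its sum over $x\in X$, $y\in Y$. The first order of our gauging is generated by $\frac12\sum A(x,y)K_{xy}$. Let $X$ be a right half-plane, with complement $\bar X$. Take a thin flux on $\partial X$, with $A$ concentrated on the ray above it. Up to a neutral almost local observable, the generator is the part of $2\pi K_{X\bar X}$ along this ray.

Sum the charge response over a large square. By neutrality, only the crossing of the ray with the top side contributes in the limit. Let $Y$ be the half-plane above that side, and $Q_Y$ its charge. Since $Q_Y-K_{Y\bar Y}$ generates the same derivation as $\sum_{y\in Y}\tilde Q_y$, the contribution is
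\[
-2\pi i\,\psi([K_{X\bar X},Q_Y])=-2\pi i\,\psi([K_{X\bar X},K_{Y\bar Y}]).
\]
By \cite[Section 4.1]{KS20} this is $2\pi$ times the Kubo conductance, up to the choice of orientation, wherever $Y$ is placed.

\paragraph{Crystals.}
Suppose $H$, $Q$ and $\psi$ are translation invariant. Then $S$ is translation covariant. For any $d\geq2n$ we claim that
\begin{equation}\label{eq:sigman}
\sigma_n=\sum_{x\in\ZZ^{2n}\times\{0\}}q_x[F_1,\dots,F_n].
\end{equation}
If the lattice translates of each $f_j$ add up to one, this follows by writing a uniform field as a sum of translates of $F_j$. To change $F_1$ by $da$, choose a compactly supported function $\chi$ of the last $d-2n$ coordinates whose lattice translates add up to one. The right side changes by $\sum_{x\in\ZZ^d}q_x[d(\chi a),F_2,\dots,F_n]$, which vanishes as in Section \ref{sec:hall}.

\paragraph{Band insulators.}
Let $H$ be quadratic, with a gapped, translation-invariant, finite-range one-particle Hamiltonian $h$. Then $S$ is quadratic, and $\psi^A$ is given by a formal one-particle projection commuting with the Peierls-coupled Hamiltonian. Idempotence fixes the diagonal blocks of each order of this projection, and commutation fixes the off-diagonal blocks. So it is the usual weak-field expansion of the Fermi projection \cite{Nenciu}.

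The generalized St\v{r}eda formula \cite[Section 5.6]{PSB} states that the derivative in Theorem \ref{thm:crystal}, for $d=2n$, is then the $n$-th Chern number, up to the orientation convention. Lattice Dirac Hamiltonians realize the Chern numbers $\pm1$ in every even dimension \cite[Chapter 2]{PSB}, and their stacks realize all integers. These systems are invertible: with Pauli matrices $s_1,s_3$, the gapped path $\cos t\,(h\otimes s_3)+\sin t\,(1\otimes s_1)$ joins $h\oplus(-h)$ to an on-site Hamiltonian. This proves the last sentence of Theorem \ref{thm:main}.

\section{Quantization of Hall conductance}

In this section $\psi$ is invertible. For fermions we add an empty neutral fermion mode at every site. This does not change $\sigma$, and it makes the even and odd subspaces of every nonempty finite region equal in dimension.

\subsection{The punctured torus}\label{sec:torus}

Let $T^d=\RR^d/\ZZ^d$, and let $N$ be $T^d$ with the point $(\frac12,\dots,\frac12)$ removed. There is a smooth immersion $\iota:N\to\RR^d$ \cite{Kirby,Ferry}. Composing with an affine map, we arrange $\iota(0)=0$ and $D\iota(0)=1$. After a $C^1$-small change, $\iota$ is the identity on a cube $[-\delta,\delta]^d$, with $\delta<1/4$.

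For $j=1,\dots,n$ let $Z_j\subset N$ be the closed tube on which the $j$-th pair of coordinates lies within distance $\delta$ of zero. Choose open sets $N_1\subset N_2\subset N_3\subset N$ containing all the tubes, each with compact closure in the next.

For large $L$ we consider the finite system with sites
\[
\Lambda_L=\{u\in N_3:L\iota(u)\in\ZZ^d\}.
\]
Each of these $O(L^d)$ sites carries a copy of the Hilbert space and of the charge at its image. Distances between sites are measured in the metric pulled back by $L\iota$. All open and compact subsets of $N$ below are independent of $L$, so disjoint compact sets are at distance of order $L$.

Fix an order $K>n$, let $S_K$ be the sum of the first $K$ orders of $S$, and put
\[
\psi_K^A=\psi\circ\exp(\ad_{S_K[A]}),\qquad r=L^{1/(2d+2)}.
\]
If $A$ and $dA$ are bounded, $\psi_K^A$ is an actual $U(1)$-invariant state.

We call an error \emph{negligible}, and write $\approx$, if it is $O(L^{C-cK})$ with $C,c>0$ independent of $K$. States and vectors are compared in norm. Taking square roots and multiplying by fixed powers of $L$ preserve negligibility. The number of steps in the proof does not depend on $K$ or $L$. We may therefore fix $K$ so large that all errors tend to zero as $L\to\infty$.

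A \emph{field} $\nabla$ is a Hermitian line bundle on $N$ with a unitary connection, together with a unit vector $e_x$ in the fiber over each site. The connection is independent of $L$, and all estimates are uniform over compact sets of smooth connections. Outside the tubes we require the bundle, the connection and the $e_x$ to be the trivial ones.

Cover the closure of $N_2$ by finitely many small balls $W_i$. Choose them so that slightly larger balls, which we call \emph{patches}, lie in $N_3$ and are embedded by $\iota$. A unit section $s$ near a patch defines a potential $A$ and angles $\vartheta$ by $\nabla s=iAs$ and $s(x)=e^{i\vartheta(x)}e_x$. Transfer $A$ to $\RR^d$ by $L\iota$, and cut it off smoothly outside the patch, so that $A=O(L^{-1})$ and $F=O(L^{-2})$. The \emph{local state} of the patch is $\psi_K^A\circ\rho_\vartheta$.

A change of section shifts $(A,\vartheta)$ by $(d\theta,\theta)$. By Lemma \ref{lem:taylor}, two local states therefore agree, up to a negligible error, on each ball $B_r(x)$ centered in a compact subset of the overlap of their patches.

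We say that a state of $\Lambda_L$ \emph{matches} $\nabla$ on an open set $O\subset N_2$ if its restriction to $B_r(x)$ is negligibly close to that of a local state, uniformly for $x$ in compact subsets of $O$. The state may include an arbitrary finite-dimensional reference system.

\subsection{Gluing}

The next lemma is the only place where invertibility is used.

\begin{lemma}\label{lem:reset}
For a field $\nabla$ and an open set $O'\subset N_2$ there is a quantum channel $\CR$, acting within distance $r$ of $O'$, with the following properties.
\begin{enumerate}
\item[(a)] If $\xi$ matches $\nabla$ on $O$, then $\CR\xi$ matches $\nabla$ on $O\cup O'$.
\item[(b)] If $\xi$ matches $\nabla$ near the closure of $O'$, then $\CR\xi\approx\xi$.
\item[(c)] For large $L$, the dual map $\CR^*$ sends the observables of any given compact subset of $O'$ to scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
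Suppose first that $O'\subset W_i$. Let $Y$ be its set of sites, and let $\omega$ be the local state, viewed on $\ZZ^d$. By \eqref{eq:inv}, $\omega\otimes\psi'$ is obtained from $\phi$ by a locally generated automorphism, with bounds uniform in $L$. Lemma \ref{lem:circuit} gives an automorphism $\gamma$ of range $r$ such that $\omega\otimes\psi'\approx\phi\circ\gamma$ on the patch.

Let $n_y$ be the image under $\gamma^{-1}$ of the projection onto the complement of the vector of $\phi$ at $y$. These commuting projections are supported in $B_r(y)$. If $\xi$ agrees with $\omega$ on $B_r(y)$ up to a negligible error, then $(\xi\otimes\psi')(n_y)\approx0$. Conversely, a state in which $n_y$ has negligible expectation for all $y\in B_{2r}(x)$ is negligibly close to $\phi\circ\gamma$ on $B_r(x)$.

Define $\CR$ in three steps. Adjoin the second system in the state $\psi'$. Replace the state of the tensor factor $\gamma^{-1}(\SA_Y)$ of the combined system by the pure state that $\phi\circ\gamma$ induces on it. Then discard the second system.

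The replacement sets $n_y$ to zero for $y\in Y$ and does not affect the other $n_y$. This proves (a) near $Y$, and elsewhere nothing changes. Under the hypothesis of (b), $\sum_{y\in Y}n_y$ has negligible expectation. So the factor is already almost in that pure state, which proves (b). Finally, the definition gives
\begin{equation}\label{eq:support}
\CR^*(\SA_X)\subset\SA_{(X^r\setminus Y)^r}.
\end{equation}

For general $O'$, compose the channels of the sets $O'\cap W_i$, $i=1,\dots,m$. Properties (a) and (b) follow at once. For (c), let $X$ lie in a compact subset of $O'$. If some site survives all $m$ applications of \eqref{eq:support}, then there is $x\in X$ such that $B_{2mr}(x)$ is contained in none of the sets $O'\cap W_i$. Since $r/L\to0$, the Lebesgue number lemma excludes this for large $L$.
\end{proof}

Suppose $\xi$ matches $\nabla$ near a compact set, whose sites we denote by $X$. Let $Y$ consist of the reference system and the sites outside a neighborhood of that set. Apply (b) and (c) to a smaller neighborhood. We get
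\begin{equation}\label{eq:decouple}
\xi_{XY}\approx\omega_X\otimes\xi_Y,
\end{equation}
where the state $\omega_X$ does not depend on $\xi$.

By (a) with $O=\emptyset$, some state matches the trivial field on $N_2$. Fix a purification $\Omega$ of it, of definite parity. A \emph{vacuum} for $\nabla$ is a vector $u\Omega$ that matches $\nabla$ on $N_2$, where $u$ is a unitary of definite parity supported in $N_1$. Thus all vacua are identical near the puncture, where we know nothing about them.

\begin{lemma}\label{lem:vac}
Every field has a vacuum, unique up to a phase and a negligible error. Suppose $\nabla$ and $\nabla'$ coincide outside a compact set $C\subset N_1$. Then their vacua are related by a unitary $V$ of definite parity, supported in any prescribed neighborhood of $C$.
\end{lemma}

\begin{proof}
We first prove a purity statement. Let a vector $\Xi$ match some field on $N_2$, and let a channel supported in $N_1$ turn it into a state that again matches some field on $N_2$. We claim that the output is pure up to a negligible error.

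Dilate the channel with an environment $E$. Let $X$ be the sites of a compact neighborhood of $\overline{N_1}$ in $N_2$, and let $Y$ be the remaining sites and the reference. The total output is a pure state $\xi$ of $XEY$. Applying \eqref{eq:decouple} to the input shows that $N_1$ is decoupled from $Y$, so $\xi_{EY}\approx\xi_E\otimes\xi_Y$. Applying it to the output gives $\xi_{XE}\approx\xi_X\otimes\xi_E$. For fermions we order the factors as $X,E,Y$, so that both relations hold for ordinary tensor products.

By the first relation and Uhlmann's theorem \cite{Uhlmann}, an isometry $X\to X_1X_2$ brings $\xi$ close to a product of pure states on $X_1E$ and $X_2Y$. By the second relation, the pure state on $X_1E$ is close to a product state. Its largest Schmidt coefficient is therefore $\approx1$. So $\xi_E$ is almost pure, and hence so is $\xi_{XY}$. This proves the claim.

For uniqueness, let $u\Omega$ and $u'\Omega$ be two vacua for the same field. Use the claim for the channel that applies $u$ or $u'$ with equal probability.

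Now let $\Xi$ be a vacuum for $\nabla$. Apply the channel of Lemma \ref{lem:reset} for $\nabla'$ on a small neighborhood of $C$. The output matches $\nabla'$ on $N_2$, so it is close to a vector $\Xi'$. Contract the dilation with the dominant eigenvector of $\xi_E$, which has definite parity. This gives an operator $v$ of definite parity, supported near $C$, with $\|v\|\leq1$ and $v\Xi\approx\Xi'$. Write $v=V|v|$ with $V$ unitary and of the same parity. Since $\|v\Xi\|\approx1$, we have $|v|\Xi\approx\Xi$, and so $V\Xi\approx\Xi'$. Taking $\nabla$ trivial proves existence.
\end{proof}

By \eqref{eq:decouple}, the effect of $V$ does not depend on the state far away. It turns \emph{any} state that matches $\nabla$ near its support into one that matches $\nabla'$ there.

\subsection{The charge of a flux insertion}\label{sec:charge}

Let $q(\nabla)$ be the expected charge of $N_1$ in the vacuum for $\nabla$.

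\begin{lemma}\label{lem:charge}
Let $\Xi$ be the vacuum for $\nabla$, and let $V$ be as in Lemma \ref{lem:vac}. There is an integer $k$ such that, for all constant $\theta$,
\[
\rho_\theta(V)\Xi\approx e^{ik\theta}V\Xi,\qquad q(\nabla')-q(\nabla)\approx k .
\]
\end{lemma}

\begin{proof}
Write $V=\sum_lV_l$ with $\rho_\theta(V_l)=e^{il\theta}V_l$. Only integers $|l|=O(L^d)$ occur. The local states are invariant, so global rotations preserve matching. This has two consequences.

First, by \eqref{eq:decouple} the restriction of $\Xi$ to the support of $V$ is almost invariant. The vectors $V_l\Xi$ are therefore almost orthogonal, and the weights $w_l=\|V_l\Xi\|^2$ satisfy $\sum_lw_l\approx1$.

Second, $\rho_\theta(V)\Xi$ is also a vacuum for $\nabla'$. By uniqueness,
\[
1\approx|\langle V\Xi,\rho_\theta(V)\Xi\rangle|\approx\Big|\sum_lw_le^{il\theta}\Big| .
\]
Squaring and averaging over $\theta$ gives $\sum_lw_l^2\approx1$. So one weight $w_k$ is $\approx1$ and the others are negligible. This proves the first formula. The second follows from $q(\nabla')-q(\nabla)\approx\sum_ll\,\langle V\Xi,V_l\Xi\rangle$.
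\end{proof}

Take a line bundle on $T^2$ whose curvature has integral $2\pi$ and is supported in the disk of radius $\delta/100$ about zero, with trivial connection outside this disk. Let $\nabla_j$ be its pullback along the $j$-th pair of coordinates, with trivial $e_x$ outside the preimage of the disk, and let $F_j$ be its curvature. For $\eps\in\{0,1\}^n$ put $\nabla^\eps=\bigotimes_j\nabla_j^{\otimes\eps_j}$ and $F^\eps=\sum_j\eps_jF_j$. By Lemma \ref{lem:taylor},
\begin{equation}\label{eq:expand}
q(\nabla^\eps)\approx\sum_{x\in N_1}\sum_{k\leq K}\frac1{k!}\,q_x[F^\eps,\dots,F^\eps].
\end{equation}
Here $q_x$ is evaluated in a patch around $x$. By Lemma \ref{lem:q}(a), the choice of patch affects it only by $\OL$.

Take the alternating sum of \eqref{eq:expand} over $\eps$. Only monomials containing every $F_j$ survive. Those of degree greater than $n$ contribute $O(L^{d-2(n+1)})=O(L^{-2})$. What remains is $\sum_xq_x[F_1,\dots,F_n]$.

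The supports of the $F_j$ have their common intersection well inside the cube where $\iota$ is the identity. On that cube the $F_j$ have the form \eqref{eq:flux}, with functions $f_j$ of width proportional to $L$. Since $\sigma$ does not depend on the $f_j$, Lemma \ref{lem:q}(a) shows that the remaining sum is $\sigma+\OL$. Therefore
\begin{equation}\label{eq:streda}
\sigma=\sum_{\eps\in\{0,1\}^n}(-1)^{n-\eps_1-\dots-\eps_n}\,q(\nabla^\eps)+o(1).
\end{equation}
Pair the terms that differ only in $\eps_1$. By Lemma \ref{lem:charge}, each pair is an integer up to $o(1)$. Letting $L\to\infty$ gives $\sigma\in\ZZ$.

\subsection{The statistics of flux insertions}\label{sec:stat}

Fix $\eps_2,\dots,\eps_n$. Let $\CB=\bigotimes_{j\geq2}\nabla_j^{\otimes\eps_j}$ be the corresponding background, and let $\Xi$ be its vacuum. Let $V_0$ be the unitary that takes $\Xi$ to the vacuum for $\CB\otimes\nabla_1$, and let $k$ be its integer from Lemma \ref{lem:charge}.

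\begin{lemma}\label{lem:parity}
For large $L$, the integer $k$ is even if and only if the operator $V_0$ is even.
\end{lemma}

As in \cite{SL,KS20}, the reason is that carrying one flux around another amounts to two exchanges. We express this by a winding number.

\begin{proof}
Call a function on a compact metric space \emph{nearly continuous} if its oscillation at each point is uniformly negligible. A nearly continuous family of lines, or of numbers of modulus $\approx1$, is negligibly close to a continuous one: average with a partition of unity and project back. In particular, a nearly continuous loop of such numbers has a homotopy invariant winding number.

\emph{Moving the flux.} Put $R=\delta/10$. For $p$ in the first coordinate plane, with $|p|\leq R$, choose a 1-form $a_p$ on that plane such that the curvature of $\nabla_1+a_p$ is $F_1$ translated by $p$. We take $a_p$ smooth in $p$ and supported in the disk of radius $2R$, with $a_0=0$. Subsets of the plane and forms on it are pulled back to $N$ without change of notation. Let $\CK$ be the closed convex hull of all the forms $a_p+a_{p'}$. It is compact.

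Let $j\in\{1,2\}$. For fixed $L$, the local states of the field $(\CB\otimes\nabla_1^{\otimes j})+a$ depend continuously on $a\in\CK$. By the uniqueness in Lemma \ref{lem:vac}, the line of its vacuum is nearly continuous. Since $\CK$ is contractible, there is a continuous family of unit vectors $\Psi_j(a)$, $a\in\CK$, negligibly close to these vacua.

Away from its flux disk, $\nabla_1+a_p$ has a parallel unit section $g_p$ which is the trivial section outside $Z_1$. Changing the vectors $e_x$ to $g_p(x)$ makes this field trivial there. So there is a product $U_p$ of on-site charge rotations which, away from the flux disk, turns states matching any field $\nabla$ into states matching $\nabla\otimes(\nabla_1+a_p)$. We let it act trivially on the flux disk, so that $U_0=1$. By Lemma \ref{lem:vac} there is a unitary $V_p$ of definite parity, supported over the disk of radius $R/5$ about $p$, with
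\[
U_pV_p\Xi\approx\Psi_1(a_p).
\]

\emph{Two fluxes.} For $|p-p'|=R$ put
\[
\Xi(p,p')=U_pU_{p'}V_pV_{p'}\Xi,\qquad\varphi(p,p')=\langle\Psi_2(a_p+a_{p'}),\Xi(p,p')\rangle .
\]
Away from the support of $V_{p'}$, the state $\Xi(p,p')$ agrees with $U_{p'}U_pV_p\Xi$, and likewise with $p$ and $p'$ interchanged. So it is a vacuum for the field with both fluxes, and $|\varphi|\approx1$.

The function $\varphi$ is nearly continuous. Indeed, for $\hat p$ sufficiently close to $p$ we have $U_{\hat p}V_{\hat p}\approx U_pV'$ in norm. Here $V'$ has the parity of $V_{\hat p}$, is supported over the disk of radius $R/4$ about $p$, and satisfies $V'\Xi\approx V_p\Xi$. In particular all $V_p$ have the same parity $\nu\in\{0,1\}$. Commuting $V'$ past $V_{p'}$ gives $\Xi(\hat p,p')\approx\Xi(p,p')$, and the second variable is treated in the same way.

The rotations $U_p$ commute with each other, so
\[
\varphi(p',p)=(-1)^\nu\varphi(p,p').
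\]
As $p$ runs over the circle $|p|=R$, the winding number of $\varphi(p/2,-p/2)$ is therefore congruent to $\nu$ modulo two. By the homotopy $((1-t)p,-tp)$, $0\leq t\leq\frac12$, it equals the winding number of $\varphi(p,0)$. It remains to show that the latter is $\pm k$.

\emph{The winding number.} Let $\CK'\subset\CK$ be the closed convex hull of the $a_p$ with $|p|=R$. For $a\in\CK'$ the connection $\nabla_1+a$ is flat on the disk $D$ of radius $R/2$ about zero. Take its parallel section over $D$ which equals a fixed unit vector at zero. Let $U'_a$ be the corresponding on-site rotation over $D$; it is continuous in $a$. The vector $U_a'^{-1}\Psi_1(a)$ matches $\CB$ on $D$. Hence $U'_aV_0U_a'^{-1}\Psi_1(a)$ is close to a vacuum for $(\CB\otimes\nabla_1^{\otimes2})+a$, and
\[
h(a)=\langle\Psi_2(a),U'_aV_0U_a'^{-1}\Psi_1(a)\rangle
\]
is a continuous function without zeros on the convex set $\CK'$. So $h(a_p)$ has winding number zero.

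Over $D$, the rotations $U_p$ and $U'_{a_p}$ differ by a rotation through a constant angle $\chi(p)$, which up to sign is the phase of $g_p(0)$. This phase winds $\pm1$ times. To see this, write $g_p(u)$ in a smooth trivialization over the disk of radius $\delta$. It is then a continuous phase on the set of pairs $(u,p)$ with $|p|\leq R$ and $|u-p|>R/10$. This set is homotopy equivalent to a circle through $\arg(u-p)$, and the degree in $u$ is $\pm1$ because the flux is $2\pi$.

Finally,
\[
\Xi(p,0)\approx(-1)^\nu U_pV_0U_p^{-1}\Psi_1(a_p)=(-1)^\nu U'_{a_p}\,\rho_{\chi(p)}(V_0)\,U_{a_p}'^{-1}\Psi_1(a_p).
\]
The error in the first formula of Lemma \ref{lem:charge} depends only on the state on the support of $V_0$. By \eqref{eq:decouple}, that formula therefore holds with $U_{a_p}'^{-1}\Psi_1(a_p)$ in place of $\Xi$. We obtain
\[
\varphi(p,0)\approx(-1)^\nu e^{ik\chi(p)}h(a_p),
\]
which has winding number $\pm k$.
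\end{proof}

In a bosonic system $V_0$ is even. Each pair of terms in \eqref{eq:streda} is then an even integer up to $o(1)$, and so $\sigma\in2\ZZ$. This completes the proof of Theorem \ref{thm:main}. For fermions, the same argument shows that $(-1)^\sigma$ is the product of the fermion parities of the $2^n$ vacua.

\subsection{Translation-invariant systems}

To prove Theorem \ref{thm:crystal} we use the whole torus, $N=N_1=N_2=N_3=T^d$. We replace $L\iota$ by the locally defined map $u\mapsto(L_1u_1,\dots,L_du_d)$, with integers $L_i=L$ for $i\leq2n$ and $L_i\in\{L,L+1\}$ for $i>2n$. By translation invariance, the local states do not depend on how a patch is lifted to $\RR^d$. The state $\psi'$ was used in only one patch at a time. Hence Lemmas \ref{lem:reset}--\ref{lem:parity} and formula \eqref{eq:expand} hold with the same proofs.

In the alternating sum of \eqref{eq:expand}, the monomial of degree $n$ gives $\sigma_n\prod_{i>2n}L_i+\OL$, by \eqref{eq:sigman}. A surviving monomial of higher degree contains some $F_j$ twice. Write one copy as $F_j'+da$, where $F_j'$ is a translate of $F_j$ whose support is disjoint from that of $F_j$. The term with $F'_j$ is $\OL$ by Lemma \ref{lem:q}(a). For the other term, split $a$ by a partition of unity subordinate to the $W_i$. The sum over $x$ of each piece is $\OL$, by Lemma \ref{lem:q}(a) and (b).

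Thus $\sigma_n\prod_{i>2n}L_i$ is within $o(1)$ of $\ZZ$, and of $2\ZZ$ for bosons. Taking the difference between $L_i=L+1$ and $L_i=L$, for each $i>2n$ in turn, gives the same statement for $\sigma_n$. Letting $L\to\infty$ proves Theorem \ref{thm:crystal}.

\section{Concluding remarks}

For fermions, Theorem \ref{thm:main} determines the possible Hall conductances of invertible states in every even dimension. Interactions produce no values beyond those of band insulators.

For bosons we have proved evenness, but we have not determined which even integers occur. The conjectural classification by oriented cobordism \cite{Kapustin,FH} suggests an answer. There $\sigma/(n+1)!$ is the coefficient of $c_1^{n+1}$ in an integral characteristic number. The number $c_1^{n+1}$ itself has $\sigma=(n+1)!$, and the twisted signature has $\sigma=2^{n+1}$. One is led to expect exactly the multiples of the largest power of two dividing $(n+1)!$. If so, our bound is optimal for $d=2$ and $d=4$, while for $d=6$ it should improve to $8\ZZ$. The extra factors of two come from manifolds such as $\mathbb{CP}^2$, which do not immerse in a Euclidean space of the same dimension even after puncturing. Our method does not reach them.

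We have defined $\sigma$ as a response coefficient. The homological invariants of \cite{KS22,AKY} are expected to agree with it up to normalization. We have checked the agreement only for $d=2$, where both are given by the Kubo formula.

\appendix
\section{Some technical lemmas}

We say that an automorphism $\gamma$ has range $r$ if $\gamma^{\pm1}(\SA_X)\subset\SA_{X^r}$ for all $X$. The following is a version of the block decomposition of local dynamics \cite{Osborne,HHKL}.

\begin{lemma}\label{lem:circuit}
For a locally generated automorphism $\alpha$ and large $r$, there is an automorphism $\gamma$ of range $r$ such that
\[
\|\alpha(a)-\gamma(a)\|\leq|X|\,\|a\|\,O(r^{-\infty}),\qquad a\in\SA_X .
\]
The error depends only on the bounds on the generator of $\alpha$.
\end{lemma}

\begin{proof}
Let $S(t)$ generate $\alpha$. Tile the lattice by cubes of side $s$, and color them periodically with $2^d$ colors so that cubes of equal color are at least $s$ apart. Let $\alpha_t^{(k)}$ be generated by the terms $S_x$ with $x$ of color at most $k$. Then $\alpha^{(k)}_t=\beta^{(k)}_t\circ\alpha^{(k-1)}_t$, where $\beta^{(k)}$ is generated by the terms $E_x(t)=\alpha_t^{(k-1)}(S_x(t))$ with $x$ of color $k$. By \eqref{eq:LR}, these terms have tails bounded by a common decreasing function $f(s)=O(s^{-\infty})$.

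Let $E_x'$ be the tracial conditional expectation of $E_x$ onto $B_{s/3}(x)$. Terms from different cubes of color $k$ now have disjoint supports, so they generate an automorphism $\gamma^{(k)}$ of range $O(s)$. Duhamel's formula gives
\[
\|\beta^{(k)}_1(a)-\gamma_1^{(k)}(a)\|\leq\sup_t\sum_x\|[E_x(t)-E_x'(t),a_t]\|,
\]
where $\|a_t\|=\|a\|$ and $a_t$ is supported in $Z=X^{O(s)}$. Each term is at most $C\|a\|f(\max(s/3,\dist(x,Z)-1))$, so the sum is $|X|\,\|a\|\,O(s^{-\infty})$. Compose the $2^d$ approximations and take $s$ to be a small multiple of $r$.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $A$, $A'$ and their curvatures be $O(L^{-1})$ on $\RR^d$. Suppose $A'=A+d\theta$ within distance $cL$ of a site $x$, for a fixed $c>0$. Then, for $r=L^{1/(2d+2)}$, the states $\psi_K^{A'}\circ\rho_\theta$ and $\psi_K^A$ differ on $B_r(x)$ by $O(L^{-(K+1)/2})$. With the same error, $\psi^A_K(Q_x)$ equals the expansion of $\psi^A(Q_x)$ through order $K$.
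\end{lemma}

\begin{proof}
The states are invariant, so we may assume $\theta(x)=0$. Cut $\theta$ off between the distances $cL/2$ and $cL$, keeping $d\theta=O(L^{-1})$. By \eqref{eq:local}, the terms of $S_K[A']$ and $S_K[A+d\theta]$ within distance $cL/4$ of $x$ differ by $\OL$. By Duhamel's formula and \eqref{eq:LR}, so do the corresponding automorphisms on $B=B_r(x)$. We may thus assume $A'=A+d\theta$ everywhere.

For $a\in\SA_B$ with $\|a\|\leq1$, consider the functions $\psi_K^{tA'}(\rho_{t\theta}a)$ and $\psi_K^{tA}(a)$ on $0\leq t\leq1$. Their Taylor coefficients through order $K$ are those of the formal series, and these agree by \eqref{eq:cov}. It remains to bound the derivatives of order $K+1$.

The automorphism $\gamma_t=\exp(\ad_{S_K[tA']})$ satisfies $\dot\gamma_t=\gamma_t\circ\ad_{E(t)}$, with $E=\int_0^1\exp(-s\ad_{S_K})(\dot S_K)\,ds$. Each derivative in $t$ brings another factor of $A'$. So by \eqref{eq:LR} and \eqref{eq:local}, the $j$-th derivative of $E$ is a 0-chain with all norms $O(L^{-j-1})$.

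Decomposing chains into strictly local terms shows that an $m$-fold commutator of 0-chains with an element $b\in\SA_B$ is bounded by $C|B|^m\|b\|$ times the product of suitable norms of the chains. Also $\|\sum_{y\in B}\theta(y)Q_y\|=O(r^{d+1}/L)$. Hence the $m$-th derivative of $\gamma_t(\rho_{t\theta}a)$ has norm $O((r^{d+1}/L)^m)=O(L^{-m/2})$. The same bound holds with $A$ in place of $A'$ and $\theta=0$. Taylor's theorem gives both assertions.
\end{proof}

\end{document}
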